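\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}

\title[And\^o's theorem and Carath\'eodory interpolation]{And\^o's theorem and Carath\'eodory interpolation for partially commuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Contractive operator matrices are attached to the vertices of a finite graph, and the entries of adjacent matrices are required to commute. This setting includes the commutative polydisk, the non-commutative polydisk and the products of non-commutative matrix balls. All graphs for which von Neumann's inequality holds are determined. In particular, it is shown that And\^o's theorem holds for a row contraction commuting with a column contraction. For every other graph, the best constant for polynomials of degree $m$ is polylogarithmic, polynomial or exponential in $m$, and the type of growth is read off from the graph. The same classification tells when jointly nilpotent matrices decide the Carath\'eodory--Fej\'er problem for bounded functions, and by how much they fail otherwise.
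\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The Carath\'eodory--Fej\'er problem asks whether a polynomial $q$ of degree $m$ is the beginning of the Taylor series of a holomorphic function bounded by $1$ on the unit disk. The Carath\'eodory problem asks the same for functions with positive real part. The classical answers are stated in terms of Toeplitz matrices, but they can be put in operator language. For instance, the first problem is solvable exactly when $\|q(T)\|\le1$ for every contraction $T$ with $T^{m+1}=0$.

In several variables there are two classes in which one may interpolate. The \emph{Schur class} is defined by a bound on the distinguished boundary, that is, on tuples of unitaries. The \emph{Schur--Agler class} is defined by a bound on all tuples of contractions. Nilpotent tuples detect the second class. They solve the problem in the first one when von Neumann's inequality identifies the two.

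For commuting variables this happens on the bidisk, by And\^o's dilation theorem \cite{An}. Both the dilation theorem and the inequality fail on the tridisk \cite{Par,Var}. Hartz \cite{Ha} bounded the constant in the inequality by a power of the logarithm of the degree, and the recent preprint \cite{Tri} shows that no absolute constant exists for three commuting contractions. Interpolation in the Schur--Agler class of the polydisk was treated in \cite{EPP,W}.

For variables subject to no relation, every tuple of contractions has a unitary dilation \cite{SzNF}, and the two classes coincide. Kalyuzhny\u{\i}-Verbovetzki\u{\i} \cite{KV} proved that both interpolation problems on the non-commutative polydisk are decided by jointly nilpotent contractive matrices. That polydisk is one of the domains of Ball, Groenewald and Malakorn \cite{BGM}, in which the variables are grouped into contractive rectangular blocks.

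Some intermediate cases have been studied. Op\v ela \cite{Op} showed that contractions commuting according to a graph always have unitary dilations commuting in the same way if and only if the graph is a forest. A contraction commuting with a row contraction is covered by Popescu's commutant lifting theorem \cite{Po}. Two commuting row contractions dilate to commuting row isometries \cite{So}, but Davidson, Power and Yang \cite{DPY} found contractive representations of rank two graph algebras which are not completely contractive.

Here we take blocks of arbitrary sizes and an arbitrary commutation graph. We determine when the two classes agree, and how far apart they are when they do not.

Let $\Gamma$ be a finite simple graph in which every vertex $v$ carries a size $r_v\times c_v$ and a matrix $[z^v_{ij}]$ of variables of this size. Two variables commute if they belong to adjacent vertices, and there are no other relations. A \emph{$\Gamma$-tuple} $\bT$ on a Hilbert space $\cH$ consists of contractions
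$$T_v=[T^v_{ij}]:\cH^{c_v}\to\cH^{r_v}$$
whose entries satisfy these commutation relations. It is \emph{unitary} (resp., \emph{isometric}) if every $T_v$ is so. A \emph{dilation} of $\bT$ is a $\Gamma$-tuple $\bU$ on a space containing $\cH$ such that $P_\cH\bU^w|_\cH=\bT^w$ for every monomial $w$. For a polynomial $p=\sum p_wz^w$ with matrix coefficients put $p(\bT)=\sum p_w\otimes\bT^w$ and
$$\|p\|_\cC=\sup\{\|p(\bT)\|:\ \bT\text{ a $\Gamma$-tuple}\},\quad
\|p\|_\cU=\sup\{\|p(\bU)\|:\ \bU\text{ a unitary $\Gamma$-tuple}\}.$$
Let $K_\Gamma(m)$ be the least constant such that
$$\|p\|_\cC\le K_\Gamma(m)\,\|p\|_\cU\qquad\text{whenever }\deg p\le m.$$

A vertex is a \emph{disk} if $r_v=c_v=1$, a \emph{row} if $r_v=1<c_v$, and a \emph{column} if $c_v=1<r_v$. These vertices are \emph{thin}, and all others are \emph{thick}. A vertex is \emph{universal} if it is adjacent to all other vertices. We call $\Gamma$ an \emph{And\^o graph} if each of its components is either
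\begin{itemize}
\item an edge joining a row to a column, or
\item a tree in which every edge has a disk as an endpoint and every vertex of degree at least $2$ is a disk.
\end{itemize}
Isolated vertices of any size, and the empty graph, are allowed.

\begin{thm}\label{thm:main}
Suppose that $\Gamma$ has $\delta$ universal disks, and $\rho$ universal vertices that are rows or columns. Obtain $\Gamma'$ from $\Gamma$ by deleting the universal disks, and $\Gamma''$ by deleting all universal thin vertices. Exactly one of the following cases occurs.
\begin{description}
\item[I] $\Gamma$ is an And\^o graph. Then every $\Gamma$-tuple has a unitary dilation, and $K_\Gamma(m)=1$ for all $m$.
\item[II] $\Gamma'$ is an And\^o graph and $\Gamma$ is not. Then $K_\Gamma(m)\to\infty$ and
$$K_\Gamma(m)\le(1+\log(m+1))^\delta.$$
\item[III] $\Gamma''$ is an And\^o graph and $\Gamma'$ is not. Then
$$(\sqrt2-1)\sqrt{m+1}\le K_\Gamma(m)\le(m+1)^{\rho/2}(1+\log(m+1))^\delta.$$
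\item[IV] $\Gamma''$ is not an And\^o graph. Then there are $c,C>0$ such that
$$ce^{cm}\le K_\Gamma(m)\le C^m.$$
The lower bound is witnessed by polynomials with scalar coefficients.
\end{description}
\end{thm}

Thus von Neumann's inequality holds either with constant $1$ or with no constant, and there is no growth between polynomial and exponential.

The assertion $K_\Gamma(m)\to\infty$ in Case II is quoted from \cite{Tri}, and nothing else in the theorem depends on that preprint. For graphs consisting of disks, Case I is Op\v ela's theorem. For the commutative polydisk, polylogarithmic bounds with better exponents are in \cite{Ha}. The rest of the classification appears to be new, as does the following instance of Case I. We write $L_i$ for the left creation operators on a full Fock space.

\begin{thm}\label{thm:rc}
Let $T_1,\ldots,T_c$ and $S_1,\ldots,S_r$ satisfy
$$\sum_iT_iT_i^*\le I,\qquad\sum_jS_j^*S_j\le I,\qquad T_iS_j=S_jT_i.$$
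Then for every polynomial $p$ with matrix coefficients
$$\|p(T,S)\|\le\|p(L_1\otimes I,\ldots,L_c\otimes I,\ I\otimes L_1^*,\ldots,I\otimes L_r^*)\|.$$
\end{thm}

For $r=c=1$ this is And\^o's inequality. If the column is replaced by a second row, the corresponding constant has exact order $\sqrt m$ (Example~\ref{ex:rows}). Two commuting pairs of contractions, with no relation inside either pair, belong to Case IV.

In Theorem~\ref{thm:cf} we transfer the classification to interpolation. The nilpotent criterion of \cite{KV} is sufficient for solvability in the Schur class on every graph. It is necessary exactly on the And\^o graphs, and elsewhere its error has the type of growth given by Theorem~\ref{thm:main}.

Three ideas are used. The dilation is built one degree at a time along the forest, and is then alternated with the same construction for the adjoints, in the manner of \cite{DM}. A universal thin vertex can be removed at a logarithmic or polynomial cost. When no such vertex is left, any single failure of the inequality can be repeated indefinitely. For long cycles we construct such repeatable failures from signed partial permutation matrices.

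Section~\ref{sec:tuples} collects the elementary properties of $\Gamma$-tuples. Case I is proved in Section~\ref{sec:dil}, Cases II and III in Section~\ref{sec:poly}, and Case IV in Section~\ref{sec:exp}. Section~\ref{sec:cf} deals with the two interpolation problems.

\section{Classes of $\Gamma$-tuples}\label{sec:tuples}
A $\Gamma$-tuple is \emph{doubly commuting} if, for adjacent $v$ and $w$, the entries of $T_v$ also commute with the adjoints of the entries of $T_w$. Interchanging $r_v$ and $c_v$ at every vertex gives the \emph{transposed} graph $\Gamma^t$. Since $\bT\mapsto(T_v^*)$ is a bijection between $\Gamma$-tuples and $\Gamma^t$-tuples, $K_{\Gamma^t}=K_\Gamma$.

\begin{lem}\label{lem:double}
Every unitary $\Gamma$-tuple is doubly commuting, and every doubly commuting $\Gamma$-tuple has a unitary dilation. Hence $\|p\|_\cU$ is the supremum of $\|p(\bT)\|$ over the doubly commuting $\Gamma$-tuples.
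\end{lem}
\begin{proof}
If $X$ commutes with the entries of a unitary $U_v$, then $(I\otimes X)U_v=U_v(I\otimes X)$. Therefore $U_v^*(I\otimes X)=(I\otimes X)U_v^*$, which gives the first assertion.

Let $\bT$ be doubly commuting. Fix $v$, and write $Z=T_v$, $r=r_v$, $c=c_v$. Put $\cE=\cE_-\oplus\C\oplus\cE_+$ with $\cE_\pm=\ell^2$, and choose unitaries
$$\alpha:\cE_-^c\to\cE_-^r\oplus\C^r,\qquad\beta:\C^c\oplus\cE_+^c\to\cE_+^r.$$
After tensoring with $\cH$, the operator $\alpha\oplus I\oplus I$ maps $\cE^c$ onto $\cE_-^r\oplus(\C^r\oplus\C^c)\oplus\cE_+^c$. Apply to the bracket the unitary
$$\begin{bmatrix}(I-ZZ^*)^{1/2}&Z\\-Z^*&(I-Z^*Z)^{1/2}\end{bmatrix},$$
and then apply $I\oplus I\oplus\beta$. The result is a unitary $r\times c$ matrix over $\cE\otimes\cH$. Its entries are lower triangular with respect to $\cE_-\oplus\C\oplus\cE_+$, with middle diagonal terms $T^v_{ij}$. They commute with $I\otimes X$ whenever $X$ commutes with all $T^v_{ij}$ and their adjoints.

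Replace $T_v$ by this matrix and every other $T_w$ by $I_\cE\otimes T_w$. We obtain a doubly commuting dilation, in which the blocks that were unitary remain so. It remains to treat all vertices in turn.
\end{proof}

We say that $\Gamma$ \emph{reduces} to $\Sigma$ if $\Sigma$ is obtained by a sequence of the following operations: deleting a vertex; decreasing the size of a vertex; replacing a thick vertex $v$ by two non-adjacent disks $z^v_{11}$ and $z^v_{22}$, each having the same neighbors as $v$.

\begin{lem}\label{lem:reduce}
If $\Gamma$ reduces to $\Sigma$, then the norms $\|p\|_\cC$ and $\|p\|_\cU$ of a polynomial in the variables of $\Sigma$ are the same for $\Sigma$ and for $\Gamma$. In particular, $K_\Gamma\ge K_\Sigma$.
\end{lem}
\begin{proof}
A $\Sigma$-tuple padded with zeros is a $\Gamma$-tuple, and the retained entries of a $\Gamma$-tuple form a $\Sigma$-tuple. Both operations preserve double commutation, so Lemma~\ref{lem:double} applies.
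\end{proof}

\begin{lem}\label{lem:coef}
If $\Gamma$ has $N$ variables, then $\|p_w\|\le N^{|w|}\|p\|_\cU$, where $|w|$ is the degree of $w$. Consequently $K_\Gamma(m)\le(2N^2)^m$.
\end{lem}
\begin{proof}
Let $\cM$ be the monoid of monomials. The left translations by the variables are isometries of $\ell^2(\cM)$, and they doubly commute for adjacent vertices. Divided by $N$, they form a doubly commuting $\Gamma$-tuple, at which $p$ has $N^{-|w|}p_w$ as a matrix entry. This gives the first estimate. The second follows from $\|p\|_\cC\le\sum\|p_w\|$.
\end{proof}

\begin{lem}\label{lem:bad}
$\Gamma$ is an And\^o graph if and only if it is a forest containing neither of the following:
\begin{description}
\item[(B1)] adjacent vertices $v,w$ with $c_v,c_w\ge2$ or with $r_v,r_w\ge2$;
\item[(B2)] a vertex which is not a disk and has two non-adjacent neighbors.
\end{description}
In particular, induced subgraphs of And\^o graphs are And\^o graphs.
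\end{lem}
\begin{proof}
And\^o graphs clearly have these properties. Conversely, in a forest without (B2) the vertices that are not disks have degree at most $1$. An edge between two of them is thus a component, and the absence of (B1) forces it to join a row to a column.
\end{proof}

It follows that the four cases of Theorem~\ref{thm:main} are exhaustive and mutually exclusive.

\section{The dilation theorem}\label{sec:dil}
\begin{prop}\label{prop:iso}
Let $\Gamma$ be a forest with a root in each component, such that $r_v=1$ for every vertex $v$ that has a child. Then every $\Gamma$-tuple has an isometric dilation.
\end{prop}
\begin{proof}
Let $\bT$ act on $\cH$. We construct spaces $\cK_n=\cH\oplus\mathcal{L}_n$, $n\ge0$, with $\mathcal{L}_0=\{0\}$, and isometries $V_v^{(n)}:\cK_n^{c_v}\to\cK_{n+1}^{r_v}$, such that
\begin{align}
PV_v^{(n)}&=T_vP,\label{lift}\\
V^{(n)}_{v,ij}V^{(n-1)}_{w,kl}&=V^{(n)}_{w,kl}V^{(n-1)}_{v,ij}\qquad\text{for adjacent $v,w$ and $n\ge1$.}\label{comm}
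\end{align}
Here $P$ is the projection onto $\cH$, acting in each coordinate.

Suppose that $\cK_n$ is given, together with the isometries $V_v=V_v^{(n-1)}$ if $n\ge1$. Let $D_v\ge0$ be the operator on $\cK_n^{c_v}$ defined by $\|D_vx\|^2=\|x\|^2-\|T_vPx\|^2$. It suffices to find a space $\mathcal{L}$ and operators $W_v:\cK_n^{c_v}\to\mathcal{L}^{r_v}$ such that $\|W_vx\|=\|D_vx\|$ and, if $n\ge1$,
\begin{equation}\label{W}
W_{v,ij}V_{w,kl}=W_{w,kl}V_{v,ij}\qquad\text{for adjacent }v,w.
\end{equation}
Indeed, we can then take $\mathcal{L}_{n+1}=\mathcal{L}$ and $V_v^{(n)}x=T_vPx\oplus W_vx$. The $\cH$-component of \eqref{comm} holds by \eqref{lift} and the commutation relations of $\bT$.

We treat the vertices one at a time, parents before children, and enlarge $\mathcal{L}$ by an orthogonal summand at each step. If $w$ is a root, or if $n=0$, let $W_w$ be $D_w$ followed by an isometry into the new summand, placed in the first coordinate of $\mathcal{L}^{r_w}$.

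Now let $n\ge1$ and let $w$ have parent $v$. Since $r_v=1$, the entries of the blocks at $v$ need only one index. For an array $x=(x_{lj})$ of vectors in $\cK_{n-1}$, with $l\le c_w$ and $j\le c_v$, put
$$Qx=\Big(\sum_jV_{v,j}x_{lj}\Big)_l\in\cK_n^{c_w},\qquad
Rx=\Big(\sum_{j,l}W_{v,j}V_{w,kl}x_{lj}\Big)_k\in\mathcal{L}^{r_w}.$$
Relation \eqref{W} for this edge says that $W_wQ=R$. As $V_v$ and $V_w$ are isometries satisfying \eqref{lift},
\begin{align*}
\|D_wQx\|^2&=\|x\|^2-\sum_k\Big\|\sum_{j,l}T^w_{kl}T^v_jPx_{lj}\Big\|^2,\\
\|Rx\|^2&=\|x\|^2-\sum_k\Big\|\sum_{j,l}T^v_jT^w_{kl}Px_{lj}\Big\|^2.
\end{align*}
These quantities are equal, so $D_wQx\mapsto Rx$ is an isometry. Extend it to an isometry $J$ on $\cK_n^{c_w}$ by sending the orthogonal complement of the range of $D_wQ$ into the new summand, and put $W_w=JD_w$. Every edge joins a child to its parent, so this completes the induction.

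The operators $V_v=\bigoplus_nV_v^{(n)}$ form an isometric $\Gamma$-tuple on $\cK=\bigoplus_n\cK_n$. Define isometries $J_n:\cH\to\cK$ by $J_nh=n^{-1/2}(h,\ldots,h,0,0,\ldots)$, with $n$ copies of $h$. By \eqref{lift},
$$\|V_{v,ij}^*J_n-J_n(T^v_{ij})^*\|\le n^{-1/2}.$$
In an ultrapower of $\cK$ we therefore obtain an isometric $\Gamma$-tuple and an isometric embedding of $\cH$ that intertwines the adjoints of the entries. This is the required dilation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Case I]
Root each row--column edge at the row, and each other component with more than one vertex at a disk. Then Proposition~\ref{prop:iso} applies to $\Gamma$. It also applies to the And\^o graph $\Gamma^t$. Taking adjoints, we see that every $\Gamma$-tuple has a dilation whose blocks are coisometries.

Alternate the two constructions. We get $\Gamma$-tuples $\bT^{(n)}$ on increasing spaces $\cH_n$, starting from $\bT^{(0)}=\bT$, each a dilation of the preceding one. They are isometric for odd $n$ and coisometric for even $n>0$. Let $\bU$ be the family of operators on the closure of $\bigcup\cH_n$ whose compression to $\cH_n$ is $\bT^{(n)}$. The entries of $\bT^{(n)}P_{\cH_n}$ and their adjoints converge strongly to those of $\bU$ and their adjoints. Hence $\bU$ is a $\Gamma$-tuple and a dilation of $\bT$. Passing to the limit along odd and along even $n$ shows that it is unitary.
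\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
By Case I and Lemma~\ref{lem:double}, we may assume that $[T_1\ \cdots\ T_c]$ and $[S_1^*\ \cdots\ S_r^*]$ are unitary and doubly commute. They then define commuting $*$-representations of $C^*(L_1,\ldots,L_c)$ and $C^*(L_1,\ldots,L_r)$. These Cuntz--Toeplitz algebras are nuclear, so the pair of representations factors through the minimal tensor product.
\end{proof}

\section{Logarithmic and polynomial growth}\label{sec:poly}
The first estimate below combines Landau's kernel with a factorization argument of Peller \cite{Pe}. Arguments of this kind were applied to commuting contractions in \cite{Ha}.

\begin{prop}\label{prop:remove}
Let $v$ be a universal vertex of $\Gamma$. Then
$$K_\Gamma(m)\le K_{\Gamma-v}(m)\cdot\begin{cases}1+\log(m+1)&\text{if $v$ is a disk,}\\ \sqrt{m+1}&\text{if $v$ is a row or a column.}\end{cases}$$
\end{prop}
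\begin{proof}
Let $\deg p\le m$ and $\|p\|_\cU\le1$. Let $\bT$ be a $\Gamma$-tuple, and let $\bT'$ be its part on $\Gamma-v$.

Suppose that $v$ is a disk with variable $z$, and write $p=\sum_{k\le m}z^kp_k$. For $|\zeta|=1$ we have $\|\sum\zeta^kp_k\|_\cU\le1$. So $A(\zeta)=\sum\zeta^kp_k(\bT')$ has norm at most $K_{\Gamma-v}(m)$. Let $g(z)=\sum_{j\le m}\gamma_jz^j$ be the partial sum of $(1-z)^{-1/2}$. Then $\gamma_j^2\le1/(j+1)$, and the coefficients of $g^2$ up to degree $m$ equal $1$. Since $T=I\otimes T_v$ commutes with $A(\zeta)$,
$$p(\bT)=\int_{\mathbb{T}}g(\bar\zeta T)A(\zeta)g(\bar\zeta T)\,\frac{|d\zeta|}{2\pi}.$$
For a unit vector $h$, the mean squares of $\|g(\bar\zeta T)h\|$ and $\|g(\bar\zeta T)^*h\|$ are at most $\sum\gamma_j^2\le1+\log(m+1)$. The Cauchy--Schwarz inequality gives the estimate.

Suppose that $v$ is a row. Write $p=\sum_uz^up_u$, where $u$ runs over the words of length at most $m$ in the variables of $v$, and let $\tilde p$ be the column $(p_u)_u$. For a unitary tuple $\bU'$ on $\Gamma-v$, the $\Gamma$-tuple $(L\otimes I,I\otimes\bU')$ is doubly commuting. Applying $p$ of this tuple to the vacuum vector shows that $\|\tilde p\|_\cU\le1$. The row $[T_v^u]_u$ has norm at most $\sqrt{m+1}$, and $p(\bT)$ is its product with $\tilde p(\bT')$. This gives the estimate. Columns are handled by transposition.
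\end{proof}

\begin{prop}\label{prop:sqrt}
If $\Gamma$ contains {\rm(B1)} or {\rm(B2)}, then $K_\Gamma(m)\ge(\sqrt2-1)\sqrt{m+1}$.
\end{prop}
\begin{proof}
After transposition and reduction, $\Gamma$ consists of a row $[x_1\ x_2]$ and two variables $y_1,y_2$ commuting with it. The latter form either a row or two non-adjacent disks. For a word $w=i_1\cdots i_m$ in the letters $1,2$ put
$$p_w=\sum_{k=0}^mx_{i_1}\cdots x_{i_k}\,y_{i_m}\cdots y_{i_{k+1}},$$
and let $p$ be the column of these $2^m$ polynomials. The left and right creation operators on the Fock space, $L_ie_u=e_{iu}$ and $R_ie_u=e_{ui}$, form a $\Gamma$-tuple. Since $p_w(L,R)e_\emptyset=(m+1)e_w$,
$$\|p\|_\cC^2\ge2^m(m+1)^2.$$

Now let $(X,Y)$ be a unitary $\Gamma$-tuple and $h$ a unit vector. All the $X_i$ and $Y_i$ are isometries. Let $t_k$ be the $k$th term of $p_w(X,Y)$. For $k<l$ put $u=i_{k+1}\cdots i_l$. Cancelling a common isometric factor and using double commutation, we get
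$$|\langle t_kh,t_lh\rangle|=|\langle Y_{i_l}\cdots Y_{i_{k+1}}h,X^uh\rangle|\le\|(X^u)^*h\|.$$
The squares of the right-hand side, summed over all $u$ of length $l-k$, add up to $1$. So its mean value over $u$ is at most $2^{-(l-k)/2}$. Therefore
$$2^{-m}\sum_w\|p_w(X,Y)h\|^2\le(m+1)\Big(1+2\sum_{j\ge1}2^{-j/2}\Big)=(m+1)(1+\sqrt2)^2.$$
Comparing the two estimates proves the proposition.
\end{proof}

\begin{ex}\label{ex:rows}\rm
For two commuting row contractions, each of length at least $2$, Propositions~\ref{prop:remove} and~\ref{prop:sqrt} give
$$(\sqrt2-1)\sqrt{m+1}\le K_\Gamma(m)\le\sqrt{m+1}.$$
The same bounds hold for such a row contraction commuting with two contractions that need not commute with each other.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Cases II and III]
The upper bounds follow from Case I by repeated use of Proposition~\ref{prop:remove}.

In Case II there is a universal disk. The other vertices span at least one edge, for otherwise $\Gamma$ would be an And\^o graph. So $\Gamma$ reduces to a triangle of disks. By \cite{Tri}, there is no constant $C$ such that $\|p(T_1,T_2,T_3)\|\le C\max_{\mathbb{T}^3}|p|$ for all polynomials and all commuting contractions. Hence $K_\Gamma(m)\to\infty$. Without \cite{Tri}, we still have $K_\Gamma(m)>1$ for large $m$, by \cite{Var}.

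In Case III, $\Gamma'$ has a universal row or column. If $\Gamma'$ is not complete, this vertex gives (B2). If $\Gamma'$ is complete, all its vertices are universal in $\Gamma$, so none of them is a disk. Since $\Gamma'$ is neither a single vertex nor a row--column edge, it contains (B1). In both cases Proposition~\ref{prop:sqrt} applies.
\end{proof}

\section{Exponential growth}\label{sec:exp}
We say that $\Gamma$ has \emph{property} (E) if there are a scalar polynomial $q$ and a number $\theta>1$ such that
$$\|q\|_\cU\le1,\qquad\|q^k\|_\cC\ge\theta^k\quad(k=1,2,\ldots).$$
Then $K_\Gamma(m)\ge\theta^{\lfloor m/\deg q\rfloor}$. By Lemma~\ref{lem:reduce}, $\Gamma$ has (E) if it reduces to a graph which has (E).

Call a non-empty induced subgraph $\Sigma$ \emph{separated} if there are distinct non-adjacent vertices $x\notin\Sigma$ and $y$ such that one of the following holds:
\begin{itemize}
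\item $x$ has no neighbor in $\Sigma$;
\item $x$ has exactly one neighbor $a$ in $\Sigma$, and $y$ is neither equal nor adjacent to $a$.
\end{itemize}
The vertex $y$ may belong to $\Sigma$. In particular, $\Sigma$ is separated as soon as some vertex outside it has no neighbor in it.

\begin{lem}\label{lem:sep}
If $\Sigma$ is separated and $K_\Sigma(m)>1$ for some $m$, then $\Gamma$ has {\rm(E)}.
\end{lem}
\begin{proof}
Choose a $k\times l$ matrix polynomial $p=[p_{ij}]$ on $\Sigma$ with $\|p\|_\cU\le1$, a $\Sigma$-tuple $\bT$ on $\cH$, and unit vectors $\xi\in\cH^l$, $\eta\in\cH^k$ such that $\langle p(\bT)\xi,\eta\rangle=\theta>1$. Fix a unit vector $e\in\cH$ and put $n=k+l$. Choose contractions $X_1,\ldots,X_n$ on $\cH$ with
$$\|\xi_j\|X_je=\xi_j,\qquad\|\eta_i\|X_{l+i}h=\langle h,\eta_i\rangle e\quad(h\in\cH).$$

We define a $\Gamma$-tuple $\bS$ on $\cH\otimes\C^{n+1}$, where $\C^{n+1}$ has basis $e_0,\ldots,e_n$ and matrix units $E_{ij}$. For $s\in\Sigma\setminus\{a\}$ start with the block $T_s\otimes E_{00}$. At $a$, if it exists, take $T_a\otimes I$. At all other vertices start with zero. Then add to the $(1,1)$ entry at $x$ the cyclic shift $h\otimes e_j\mapsto h\otimes e_{j+1}$, and add to the $(1,1)$ entry at $y$ the operator $\sum_{j\ge1}X_j\otimes E_{jj}$.

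All blocks are contractions. The shift commutes with $T_a\otimes I$, which is the only non-zero block that can be adjacent to $x$. The non-zero blocks adjacent to $y$ are supported on $\cH\otimes e_0$, so their products with the added operator vanish. Thus $\bS$ is a $\Gamma$-tuple.

Let $x,y$ also denote the two $(1,1)$ variables. The monomial $g_j=x^{n+1-j}yx^j$ acts on $\cH\otimes e_0$ as $X_j$. Put
$$q=\sum_{i,j}\|\eta_i\|\,\|\xi_j\|\,g_{l+i}\,p_{ij}\,g_j.$$
This is the product of a contractive row, $p$, and a contractive column, so $\|q\|_\cU\le1$. On the other hand, $q(\bS)(e\otimes e_0)=\theta\,e\otimes e_0$.
\end{proof}

\begin{lem}\label{lem:triangle}
A graph which contains a triangle, and has no universal vertex and no induced $4$-cycle, contains a separated triangle.
\end{lem}
\begin{proof}
Suppose not. Then every vertex outside a triangle has a neighbor in it. Among the vertices lying in triangles choose $a$ of largest degree, in a triangle $abc$. Let $x\ne a$ be a vertex not adjacent to $a$. We may assume that $x$ is adjacent to $b$.

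Since $\deg b\le\deg a$, some neighbor $y\ne b$ of $a$ is not adjacent to $b$. It is not adjacent to $x$, because $ayxb$ would be an induced $4$-cycle. If $x$ were not adjacent to $c$, the pair $x,y$ would separate $abc$. So $xbc$ is a triangle. By symmetry, $a$ also has a neighbor $y'\ne c$ adjacent to neither $c$ nor $x$.

In the triangle $xbc$, the only neighbor of $y$ is $c$, and the only neighbor of $y'$ is $b$. The vertices $y,y'$ are not adjacent, because $ycby'$ would be an induced $4$-cycle. Hence $y,y'$ separate $xbc$, a contradiction.
\end{proof}

A long cycle has no spare vertices to serve as $x$ and $y$, and needs its own construction. The examples below refine the obstruction of Parrott and Op\v ela \cite{Par,Op}. The upper bounds in them are the same computations as Tsirelson's bound \cite{Ts} and its version for chained Bell inequalities.

\begin{lem}\label{lem:cycle}
A cycle of $n\ge5$ disks has {\rm(E)}.
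\end{lem}
\begin{proof}
Label the vertices by $\mathbb{Z}_n$. Call a word \emph{legal} if no two consecutive letters are adjacent vertices; repetitions are allowed. Words in this proof are read in the order in which their letters act.

Consider a finite directed graph whose arrows carry labels in $\mathbb{Z}_n$ and signs. Suppose that no two arrows with the same label have a common source or a common target, and that every path spells a legal word. Let $S_i$ be the signed partial permutation matrix formed by the arrows labelled $i$. The $S_i$ are contractions and $S_iS_{i+1}=S_{i+1}S_i=0$, so they form a $\Gamma$-tuple.

We build such a directed graph. Start with nodes $s_i,t_i$, $i=1,\ldots,n$, and the $2n$ \emph{central} arrows
$$s_i\xrightarrow{\ i+1\ }t_i,\qquad s_i\xrightarrow{\ i\ }t_{i+1}.$$
One central arrow has sign $-1$. All other arrows, including those added below, have sign $+1$.

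The complement of the cycle is connected, and $0$ is not adjacent to $2$. So there is a legal word $\alpha_i$ that begins with $i$ letters $2$ followed by $0$, and ends with $i+3$. Likewise there is a legal word $\beta_i$ that begins with $i+1$, and ends with $0$ followed by $i$ letters $2$. Add a node $h$. Attach the tree of prefixes of the words $\alpha_i$, so that $\alpha_i$ leads from $h$ to $s_i$. Attach the tree of suffixes of the words $\beta_i$, so that $\beta_i$ leads from $t_i$ to $h$.

The condition on equal labels is clear. Legality has to be checked at $h$, $s_i$ and $t_i$. At $h$ both labels are $2$. At $s_i$ the incoming label $i+3$ is adjacent to neither $i$ nor $i+1$, because $n\ge5$. At $t_i$ the outgoing label $i+1$ is adjacent to neither $i+1$ nor $i-1$.

For a central arrow $e$ from $s_i$ to $t_j$, with sign $\epsilon_e$ and variable $z_e$, form the monomial $\beta_j(z)z_e\alpha_i(z)$. It maps $h$ to $\epsilon_eh$ at $\bS$. So
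$$q=\sum_e\epsilon_e\,\beta_j(z)z_e\alpha_i(z)$$
satisfies $q(\bS)h=2n\,h$.

Let $\bU$ be a unitary $\Gamma$-tuple. Then $q(\bU)$ is the product of a row of norm $\sqrt n$, the $n\times n$ operator matrix $[\epsilon_eU_e]$, and a column of norm $\sqrt n$. Put $G(t_i)=U_i^{-1}$ and $G(s_i)=(U_iU_{i+1})^{-1}$. As $U_i$ and $U_{i+1}$ commute, $U_e=G(t)G(s)^{-1}$ for every central arrow $e:s\to t$. So $[\epsilon_eU_e]$ has the same norm as the scalar matrix $[\epsilon_e]$. Up to signs of rows, the latter is $I+\Pi$ with $\Pi$ unitary and $\Pi^n=-I$. Its norm is at most $2\cos(\pi/2n)$. Thus $\|q\|_\cU\le2n\cos(\pi/2n)<2n$, and a multiple of $q$ gives (E).
\end{proof}

\begin{lem}\label{lem:square}
A cycle of four disks has {\rm(E)}.
\end{lem}
\begin{proof}
We first work with two families of disks, $\{a_{i\alpha},y_{ij}\}$ and $\{b_{j\alpha}\}$, where $i,j,\alpha\in\{1,2\}$. Each member of the first family commutes with each member of the second. Let $\epsilon_{222}=-1$, let all other $\epsilon_{ij\alpha}$ be $1$, and put
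$$q=\sum_{i,j,\alpha}\epsilon_{ij\alpha}\,a_{i\alpha}b_{j\alpha}y_{ij}.$$

Suppose that the variables are unitaries, and let $h$ be a unit vector. Put $\xi_i=a_{i2}a_{i1}^*h$ and $\eta_j=b_{j1}b_{j2}^*h$. Multiplying $(a_{i1}b_{j1}+\epsilon_{ij2}a_{i2}b_{j2})^*h$ by the unitary $a_{i2}b_{j1}$, we get
$$\|q^*h\|\le\sum_{i,j}\|\xi_i+\epsilon_{ij2}\eta_j\|\le2\big(8+2\|\eta_1+\eta_2\|+2\|\eta_1-\eta_2\|\big)^{1/2}\le2(8+4\sqrt2)^{1/2}<8.$$

Next let $\cH$ have the orthonormal basis $e,f,s_{ij},u_{j\alpha},v_{j\alpha},w_{i\alpha}$. Define signed partial permutations by
\begin{align*}
y_{ij}&:\quad e\mapsto s_{ij},\quad u_{j\alpha}\mapsto\epsilon_{ij\alpha}w_{i\alpha}\ \ (\alpha=1,2),\\
a_{i\alpha}&:\quad s_{ij}\mapsto\epsilon_{ij\alpha}v_{j\alpha}\ \ (j=1,2),\quad w_{i\alpha}\mapsto f,\\
b_{j\alpha}&:\quad e\mapsto u_{j\alpha},\quad s_{ij}\mapsto\epsilon_{ij\alpha}w_{i\alpha}\ \ (i=1,2),\quad v_{j\alpha}\mapsto f,
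\end{align*}
all other basis vectors being annihilated. The only non-zero products of a member of one family with a member of the other are
$$b_{j\alpha}y_{ij}=y_{ij}b_{j\alpha}:\ e\mapsto\epsilon_{ij\alpha}w_{i\alpha},\qquad
b_{j\alpha}a_{i\alpha}=a_{i\alpha}b_{j\alpha}:\ s_{ij}\mapsto\epsilon_{ij\alpha}f.$$
So the two families commute, and $qe=8f$.

To treat $q^k$, pass to $\cH^{\otimes k}\otimes\C^{2k+1}\otimes\C^{k+1}$, and regard the last two factors as counters starting at $0$. When the first counter shows $t<2k$, a member of the first family acts on the copy of $\cH$ numbered $\lfloor t/2\rfloor+1$ and advances that counter. When the second counter shows $t<k$, a member of the second family acts on copy $t+1$ and advances that counter. At the last position of its counter, an operator acts as zero. These contractions again form two commuting families. Every monomial of $q$ has degree $2$ in the first family and $1$ in the second. Therefore $q^k$ maps the unit vector $e^{\otimes k}\otimes e_0\otimes e_0$ to a vector of norm $8^k$.

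Finally, let $\{x,y\}$ and $\{x',y'\}$ be the two pairs of opposite vertices of the $4$-cycle. Replace the members of the first family in $q$ by the monomials $x^{8-t}yx^t$, $0\le t\le7$, and those of the second by four of the monomials $x'^{\,8-t}y'x'^{\,t}$. At a unitary tuple these monomials form two commuting families of unitaries, so the upper bound persists. Conversely, let $(A_t)$ and $(B_t)$ be commuting families of contractions on a space $\cK$, padded with zeros. On $\cK\otimes\C^8\otimes\C^8$ let $x$ and $x'$ be the cyclic shifts of the two copies of $\C^8$, and put
$$y=\sum_tA_t\otimes E_{tt}\otimes I,\qquad y'=\sum_tB_t\otimes I\otimes E_{tt}.$$
This is a $\Gamma$-tuple at which the chosen monomials act on $\cK\otimes e_0\otimes e_0$ as $A_t$ and $B_t$. So the lower bound persists as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Case IV]
The upper bound is Lemma~\ref{lem:coef}. A universal vertex of $\Gamma''$ is universal in $\Gamma$. We may therefore replace $\Gamma$ by $\Gamma''$, and assume that $\Gamma$ has no universal thin vertex and is not an And\^o graph. We show that it has (E).

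Suppose that $\Gamma$ has a universal vertex, necessarily thick. There is another vertex, and it is either thick or not universal. In both cases $\Gamma$ reduces to a cycle of four disks, and Lemma~\ref{lem:square} applies.

Suppose now that there is no universal vertex. If $\Gamma$ has an induced cycle of length at least $4$, use Lemma~\ref{lem:cycle} or Lemma~\ref{lem:square}. If it has no such cycle but has a triangle, Lemma~\ref{lem:triangle} gives a separated triangle $\Sigma$. By \cite{Var}, $K_\Sigma(m)>1$ for some $m$, and Lemma~\ref{lem:sep} applies.

There remains the case of a forest. By Proposition~\ref{prop:sqrt} and Lemma~\ref{lem:sep}, it is enough to find a separated copy of (B1) or (B2). Suppose that $v$, with neighbors $w_1,w_2$, is a copy of (B2). Choose $x\ne v$ not adjacent to $v$. Then $x$ is adjacent to at most one $w_i$, and we take the other one as $y$. If (B2) does not occur, there is a copy of (B1), and it is a component of $\Gamma$. It is not all of $\Gamma$, since there is no universal vertex. So it is separated.
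\end{proof}

Rota \cite{Ro} proved that an operator of spectral radius less than $1$ is similar to a part of a backward shift. The exponential case is exactly the obstruction to the following analogue.

\begin{cor}\label{cor:rota}
Every $\Gamma$-tuple of strict contractions is jointly similar to a $\Gamma$-tuple with a unitary dilation if and only if $\Gamma''$ is an And\^o graph.
\end{cor}
\begin{proof}
By Cauchy's estimates, the homogeneous parts of $p$ satisfy $\|p^{(k)}\|_\cU\le\|p\|_\cU$. Thus for $0<t<1$ and any $\Gamma$-tuple $\bT$,
$$\|p(t\bT)\|\le\sum_kt^kK_\Gamma(k)\,\|p\|_\cU.$$
In Cases I--III the series converges. By Paulsen's similarity theorem \cite{Pau}, evaluation at $t\bT$ is then similar to a homomorphism which is completely contractive for $\|\cdot\|_\cU$. The theorems of Arveson and Stinespring \cite{Pau} dilate it to a representation of the $C^*$-algebra of the universal unitary $\Gamma$-tuple.

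In Case IV take $q$ and $\theta$ from (E), and put $D=\deg q$. Some homogeneous part $h_k$ of $q^k$ satisfies $\|h_k\|_\cU\le1$ and $\|h_k\|_\cC\ge\theta^k/(kD+1)$. Let $\bT$ be a direct sum of tuples attaining these norms within a factor of $2$, and choose $t<1$ with $t^D\theta>1$. Then $\|h_k(t\bT)\|\to\infty$, which excludes the similarity.
\end{proof}

\section{The Carath\'eodory--Fej\'er and Carath\'eodory problems}\label{sec:cf}
Let $F=\sum F_wz^w$ be a formal series with operator coefficients and homogeneous parts $F^{(k)}$. Put $F(t\bT)=\sum_kt^kF^{(k)}(\bT)$. We say that $F$ belongs to the \emph{Schur class} of $\Gamma$ if this series converges in norm to a contraction for all $0\le t<1$ and all unitary $\Gamma$-tuples. It belongs to the \emph{Schur--Agler class} if the same holds for all $\Gamma$-tuples. For a complete graph of disks these are the usual two classes on the polydisk. By compressing the coefficients to finite-dimensional subspaces, one sees that the constant $K_\Gamma(m)$ also serves for operator coefficients.

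As in \cite{KV}, a non-empty finite set $\Lambda$ of monomials is \emph{admissible} if it contains all factors of its elements. A $\Gamma$-tuple is \emph{$\Lambda$-nilpotent} if $\bT^w=0$ for $w\notin\Lambda$.

\begin{prob}\label{prob:cf}
Given an admissible set $\Lambda$ and $q=\sum_{w\in\Lambda}s_wz^w$, find $F$ in the Schur class of $\Gamma$ with $F_w=s_w$ for all $w\in\Lambda$.
\end{prob}

Let $\nu(q)$ be the supremum of $\|q(\bT)\|$ over the $\Lambda$-nilpotent $\Gamma$-tuples of matrices. For a $\Lambda$-nilpotent tuple of operators, finitely many vectors generate a finite-dimensional invariant subspace. So the supremum over operator tuples is the same. Let $\kappa_\Gamma(m)$ be the supremum of $\nu(q)$ over all solvable instances of Problem~\ref{prob:cf} in which the monomials of $\Lambda$ have degree at most $m$.

\begin{thm}\label{thm:cf}
\begin{description}
\item[(a)] The data $q$ have an interpolant in the Schur--Agler class if and only if $\nu(q)\le1$. In particular, this condition is sufficient for Problem~\ref{prob:cf}.
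\item[(b)] The condition is necessary for all instances of Problem~\ref{prob:cf} if and only if $\Gamma$ is an And\^o graph.
\item[(c)] For $m\ge1$ we have $\frac12K_\Gamma(m)\le\kappa_\Gamma(2m)$ and $\kappa_\Gamma(m)\le3K_\Gamma(2m)$.
\end{description}
\end{thm}

Part (a) is a standard consequence of the fact that quotients of operator algebras are operator algebras \cite{BRS}. This route is suggested in a remark in \cite{KV}, and general results of the same type are in \cite{BMV}.

\begin{proof}
(a) Necessity follows from the identity $F(t\bT)=q(t\bT)$ for $\Lambda$-nilpotent $\bT$. For sufficiency, assume first that the data are matrices. Let $\mathcal{A}$ be the operator algebra obtained by completing the polynomials in the norm $\|\cdot\|_\cC$. Let $\mathcal{J}$ be the closed ideal spanned by the monomials outside $\Lambda$. By \cite{BRS}, $\mathcal{A}/\mathcal{J}$ has a unital completely isometric representation. The images of the variables form a $\Lambda$-nilpotent $\Gamma$-tuple. Hence the quotient norm of $q$ is at most $\nu(q)\le1$, and there are polynomial interpolants $F_n$ with $\limsup\|F_n\|_\cC\le1$.

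By Lemma~\ref{lem:coef}, a subsequence converges coefficientwise to a series $F$. The homogeneous parts of the $F_n$ are uniformly bounded, so $F_n(t\bT)\to F(t\bT)$ along this subsequence. Thus $F$ is a Schur--Agler interpolant. For operator data, solve the finite-dimensional compressions of the problem and take a coefficientwise weak cluster point.

(c) Let $F$ solve Problem~\ref{prob:cf}. Convolve $\zeta\mapsto F(\zeta z)$ with the de la Vall\'ee Poussin kernel. This gives a polynomial $G$ of degree at most $2m$ which agrees with $F$ up to degree $m$ and satisfies $\|G\|_\cU\le3$. Hence $\nu(q)\le\|G\|_\cC\le3K_\Gamma(2m)$.

In the other direction, let $\deg p\le m\le M$ and $\|p\|_\cU\le1$. Regard $p$ as data on the set $\Lambda$ of all monomials of degree at most $M$; it solves its own problem. If $S$ is the nilpotent shift on $\C^{M+1}$, then $S\otimes\bT$ is $\Lambda$-nilpotent for every $\Gamma$-tuple $\bT$. The compression of $p(S\otimes\bT)$ by the normalized constant vector is
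$$p(\bT)-\frac1{M+1}\sum_kk\,p^{(k)}(\bT).$$
By Bernstein's inequality, the last sum has norm at most $m\|p\|_\cC$. Therefore
\begin{equation}\label{kappa}
\kappa_\Gamma(M)\ge\Big(1-\frac m{M+1}\Big)K_\Gamma(m),
\end{equation}
and we take $M=2m$.

(b) On an And\^o graph the Schur and Schur--Agler classes coincide, by the dilation theorem, and (a) applies. On any other graph $K_\Gamma(m)>1$ for some $m$. Then \eqref{kappa} gives $\kappa_\Gamma(M)>1$ for large $M$.
\end{proof}

\begin{cor}\label{cor:car}
Let $\Gamma$ be an And\^o graph, $\Lambda$ an admissible set, and $p=\sum_{w\in\Lambda}p_wz^w$ a polynomial with $p_\emptyset\ge0$. The following are equivalent:
\begin{description}
\item[(i)] there is a series $f$ which agrees with $p$ on $\Lambda$, such that $f(t\bU)$ converges and $\Re f(t\bU)\ge0$ for all $0\le t<1$ and all unitary $\Gamma$-tuples $\bU$;
\item[(ii)] $\Re p(\bT)\ge0$ for every $\Lambda$-nilpotent $\Gamma$-tuple of matrices.
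\end{description}
\end{cor}
\begin{proof}
If (i) holds, then $p(t\bT)=f(t\bT)$ is a compression of $f(t\bU)$ for a unitary dilation $\bU$ of $\bT$. Letting $t\to1$ gives (ii).

If (ii) holds, let $q$ be the part on $\Lambda$ of the series $(p-I)(p+I)^{-1}$. Then $\nu(q)\le1$, and Theorem~\ref{thm:cf} gives a Schur class interpolant $F$. The operator $I-F_\emptyset=2(p_\emptyset+I)^{-1}$ is positive and invertible. By Harnack's inequality, $I-F(\zeta\bU)$ is invertible for $|\zeta|<1$. So $f=(I+F)(I-F)^{-1}$ converges at $t\bU$ and has positive real part there. It agrees with $p$ on $\Lambda$, because the series vanishing on $\Lambda$ form an ideal.
\end{proof}

Two questions remain open here. Theorem~\ref{thm:main} does not give the exact order of $K_\Gamma(m)$ in Case II, nor in Case III beyond graphs such as those of Example~\ref{ex:rows}. What is it, for instance, for three commuting row contractions? Also, each block has been allowed to range over a full matrix ball. If the blocks range over the unit balls of arbitrary operator spaces, are there any further pairs for which And\^o's theorem holds?

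\end{document}
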